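\documentclass[10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\disc}{disc}

\title[Sharp incidence bounds for regular line complexes]{Sharp incidence bounds for regular line complexes via Fermat quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $n$ lines of a regular linear line complex have $O(n^{4/3}k^{-2}+n/k)$ points of multiplicity at least $k\geq 2$, and $O(m^{1/2}n^{2/3}+m+n)$ incidences with $m$ points. Both bounds are best possible. They hold in characteristic $p\geq n$ for every configuration that lifts modulo $p^2$, and for all configurations in characteristic zero. In particular, the maximum number of zero distances among $n$ points of $\mathbb C^3$, at most $n^{1/3}$ of them on an isotropic line, has the exact order $n^{4/3}\log n$. The proof is a polynomial method in which a Fermat quotient serves as a fourth coordinate.

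Without the lifting hypothesis we obtain the bound $O(n^{3/2}k^{-5/2}+n/k)$ for $n\leq p^2$. It gives the sharp estimate $O(n^{3/2})$, anticipated by Rudnev, for every single distance in $\F^3$ when at most $n^{1/2}$ points lie on an isotropic line.
\end{abstract}
\maketitle

\section{Introduction}
How often can one distance occur among $n$ points in three dimensions? Erd\H os \cite{E} showed that in $\R^3$ the integer grid has slightly more than $n^{4/3}$ occurrences, and Zahl \cite{Z} proved an upper bound slightly below $n^{3/2}$. Over a general field $\F$ the form $\|(x,y,z)\|=x^2+y^2+z^2$ may vanish on nonzero vectors, and lines in these directions are called {\em isotropic}. Zahl \cite{Za} proved the bound $O(n^{3/2})$ for nonzero square distances when $-1$ is not a square in $\F$. Rudnev \cite{Ru} treated all distances, with exponent $8/5$, for sets with at most $n^{1/2}$ points on an isotropic line. He traced the loss to the zero distance, or equivalently to the multiple points of a family of lines in a regular linear complex. This paper is about the number of these points.

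Throughout, $\F$ has odd characteristic $p$ or characteristic zero. In the latter case all conditions involving $p$ are void. Extending the field changes none of our counts, so we take $\F$ algebraically closed. The symbols $\ll$, $\gg$ and $O$ hide absolute constants. A point is {\em $k$-rich} if it lies on at least $k$ lines of the family in question.

A {\em regular line complex} consists of the lines of $\P^3$ whose Pl\"ucker vectors lie in a given five-dimensional subspace on which the Klein form is nondegenerate. In a suitable basis of this subspace, a line $l$ of the complex is a nonzero vector $v_l\in\F^5$, defined up to scale, with $v_l\cdot v_l=0$. Two lines meet exactly when $v_l\cdot v_{l'}=0$. All regular complexes are projectively equivalent, see \cite[Chapter 3]{PW}.

We use the following model. The lines $\{(x,\alpha x+\beta,\gamma x+\delta)\}$ with $\beta=2\gamma$ form an open part of a regular complex. They are the images, under the bijection
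\begin{equation}\label{e:map}
(x,y,z)\mapsto (x,\;z,\;y-xz/2),
\end{equation}
of the curves $\{(x,f(x),f'(x))\}$, where $f$ runs through the space $V$ of polynomials $c_2Z^2+c_1Z+c_0$. A generic projective automorphism of the complex moves any finite set of points and lines into this chart. We therefore call $f\in V$ a {\em line}, and say that it contains the {\em point} $e=(x_e,y_e,z_e)$ if $f(x_e)=y_e$ and $f'(x_e)=z_e$. If $f$ contains $e$, the lines through $e$ form the {\em pencil}
$$
\{f+u(Z-x_e)^2:\ u\in\F\}.
$$
Pencils are isotropic lines of the nondegenerate form $\disc f=c_1^2-4c_2c_0$ on $V$. Hence counting rich points in a complex is the same as counting rich isotropic lines of a point set in $\F^3$.

We will use two known results. The first is the main theorem of \cite{Ru}.

\begin{theorem}\label{t:Ru}
The number of incidences between $m$ points and $n\leq p^{4/3}$ lines of a regular complex is $O(m^{3/4}n^{1/2}+m+n)$.
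\end{theorem}

The second is a two-colour form of the Guth--Katz theorem \cite{GK}. It is stated in \cite[Theorem 2]{Ru} and comes from the work of Rudnev, de Zeeuw \cite{dZ} and Zahl \cite{Za}.

\begin{theorem}\label{t:bi}
Take $n\leq p^2$ red and $n$ black lines in $\F^3$, all distinct. Suppose that every plane and every doubly ruled surface contains $O(n)$ red--black pairs. Then $O(n^{3/2})$ points lie on lines of both colours.
\end{theorem}

Since \cite{Ru} appeared, Lewko \cite{Le} has proved the Szemer\'edi--Trotter theorem over arbitrary fields, and Miao and Xie \cite{MX} have done so over prime fields. Pham, Shen, Tran and Xue \cite{PSTX} have extended the Guth--Katz bound for $k$-rich points to arbitrary fields: it is $O(n^{3/2}k^{-2}+n/k)$ for $k\geq3$ and $n<p^2/6$ lines, with $O(n^{1/2})$ in a plane. By a remark in \cite{Ru}, this improves $n^{8/5}$ to $n^{3/2}\log n$ in the single distance problem.

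Over $\R$, the zero distance problem for an indefinite form is the circle tangency problem of Wolff \cite{W}. There Ellenberg, Solymosi and Zahl \cite{ESZ} proved the bound $O(n^{3/2})$ for the number of points of tangency. Sharir, Solomon and Zlydenko \cite{SSZ} proved the incidence bound $O(m^{3/5}n^{3/5}+m+n)$.

For bounded $k$ all these estimates stop at $n^{3/2}$, which is the truth for unrestricted families of lines. We show that inside a complex the exponent is $4/3$. Our method is arithmetic. Let $W$ be the ring of Witt vectors of length two over $\F$. It is related to $\F$ as $\mathbb Z/p^2$ is to $\F_p$.

Let $P$ be a set of points and $L$ a set of lines of a regular complex. We say that $(P,L)$ {\em lifts modulo $p^2$} if the vectors $v_l$, $l\in L$, are the reductions of vectors $\tilde v_l\in W^5$ such that $\tilde v_l\cdot\tilde v_l=0$, and $\tilde v_l\cdot\tilde v_{l'}=0$ whenever $l$ and $l'$ meet at a point of $P$. This does not depend on the choice of basis, because an orthogonal transformation is a product of reflections and so lifts to $W$. In characteristic zero the condition is void.

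Here is our main result.

\begin{theorem}\label{t:main}
Let $L$ be a set of $n\leq p$ lines of a regular complex and $P$ a set of $m$ points. Suppose that $(P,L)$ lifts modulo $p^2$. Then for every $k\geq2$ the number of $k$-rich points of $P$ is
$$
O\left(\frac{n^{4/3}}{k^2}+\frac nk\right),
$$
and the number of incidences between $P$ and $L$ is $O(m^{1/2}n^{2/3}+m+n)$.
\end{theorem}

The part of the proof that does not use the lift gives a weaker estimate in a wider range. For lines in a complex it improves on \cite{Ru} and \cite{PSTX}, and it matches the real estimate of \cite{SSZ}.

\begin{theorem}\label{t:all}
For $k\geq2$, any $n\leq p^2$ lines of a regular complex have $O(n^{3/2}k^{-5/2}+n/k)$ points that are $k$-rich.
\end{theorem}

Each theorem has a consequence for distances.

\begin{corollary}\label{c:zero}
Let $A\subset\F^3$ have $n\leq p$ points, at most $s\geq2$ of them on an isotropic line. In positive characteristic, assume that $A$ lifts to $W^3$ with its zero distances preserved. Then
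$$
|\{(a,b)\in A\times A:\ \|a-b\|=0\}|\ll n^{4/3}\log s+ns.
$$
\end{corollary}

For example, take $n$ circles in $\R^2$, no three of them tangent at one point. Applying the corollary to the triples (centre, $i\cdot$radius) shows that there are $O(n^{4/3})$ internally tangent pairs.

\begin{corollary}\label{c:single}
Let $A\subset\F^3$ be any set of $n\leq p^2$ points, at most $n^{1/2}$ of them on an isotropic line. Then for every $\rho\in\F$,
$$
|\{(a,b)\in A\times A:\ \|a-b\|=\rho\}|\ll n^{3/2}.
$$
\end{corollary}

\begin{remark}
Theorem \ref{t:main} is sharp. Take the $n=t^3K^3$ polynomials with positive integer coefficients $c_2\leq K$, $c_1\leq tK$, $c_0\leq t^2K$. Take the $m=9t^4K^2$ points with positive integer coordinates $x\leq t$, $y\leq3t^2K$, $z\leq3tK$. There are $tn=\frac13m^{1/2}n^{2/3}$ incidences, and each point is on at most $K$ lines. For $K=18k$ this forces $\gg n^{4/3}/k^2$ points to be $k$-rich. The example survives reduction modulo any $p>3t^2K$. Unions of pencils give the term $n/k$.

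Corollary \ref{c:zero} is sharp over $\mathbb C$ for $n^{1/3}\leq s\leq n$, including the logarithm. The term $ns$ comes from unions of isotropic lines. For the other term take the cube $\{1,\dots,T\}^3\subset V$. There are $\gg T\log T$ isotropic vectors $\Delta(\alpha Z+\beta)^2$ with positive integers $\Delta,\alpha,\beta$, where $\alpha,\beta\leq\sqrt{T/(4\Delta)}$ are coprime. Each occurs $\gg T^3$ times as a difference. Corollary \ref{c:single} is sharp by the unions of isotropic lines described in \cite{Ru}.
\end{remark}

\begin{remark}
We have not been able to remove the lifting hypothesis from Theorem \ref{t:main} in positive characteristic. For a configuration that does not lift, our bound is that of Theorem \ref{t:all}. We also do not go below the exponent $3/2$ for nonzero distances.
\end{remark}

The idea of the proof is as follows. A lift of a line $f$ has a Fermat quotient $w_f$, which is a polynomial of degree about $p$. If the lifts of two lines meet, their Fermat quotients agree to order about $p$ at the intersection. So after thickening the lines $p$ times, we may treat $w$ as a fourth coordinate of bounded degree, and $4/3$ is the natural exponent for curves in four dimensions. The new coordinate is independent of the old ones because it satisfies the equation $dw=y^{p-1}dy$, which has no rational solution.

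Fermat quotients as coordinates are Buium's $p$-jets \cite{Bu}. The use of a lift modulo $p^2$ goes back to Deligne and Illusie \cite{DI}, and our construction was suggested by Langer's proof of the Bogomolov inequality for Higgs sheaves \cite{La}. No result of these papers is needed. We also use degree reduction by random sampling, from \cite{GK}, and Lewko's idea \cite{Le} of interpolating with unequal degrees to force high order vanishing in a moving direction.

\section{Proofs}

Distinct points of a line have distinct $x$-coordinates, and two lines share at most one point. We begin with the lines on a surface. A polynomial $G(x,y,z)$ {\em vanishes on} $f$ if $G(x,f(x),f'(x))=0$ identically.

\begin{lemma}\label{l:surf}
Let $G\in\F[x,y,z]$ be nonzero, of degree at most $b$. There is a function $\omega:V\to\mathbb Z_{\geq0}$, positive exactly at the lines on which $G$ vanishes, with the following property. If $\omega(f)>0$, then for all but at most $2b$ points $e$ of $f$, every other line $g$ through $e$ has $\omega(g)<\omega(f)$.
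\end{lemma}

\begin{proof}
Expand $G(x,f(x)+\alpha,f'(x)+\beta)=\sum\gamma_{il}(x)\alpha^i\beta^l$, so that $\deg\gamma_{il}\leq2b$. Let $\omega(f)$ be the least value of $2i+l$ with $\gamma_{il}\neq0$. Suppose $\omega(f)>0$. Fix a coefficient attaining the minimum, and let $e$ be a point of $f$ such that $x_e$ is not one of its roots.

Give $\xi=x-x_e$, $\alpha$, $\beta$ the weights $1,2,1$. The part of the expansion of lowest weight is a nonzero polynomial $H(\alpha,\beta)$ of weight $\omega(f)$. For the line $g=f+\Delta(Z-x_e)^2$, where $\Delta\neq0$, the corresponding part is $H(\alpha+\Delta\xi^2,\beta+2\Delta\xi)$. If $\omega(g)\geq\omega(f)$, this cannot involve $\xi$. Then $H$ is invariant under all the translations $(\Delta\xi^2,2\Delta\xi)$, $\xi\in\F$. They generate the group $\F^2$, so $H$ is constant. This contradicts $\omega(f)>0$.
\end{proof}

Let $\cP(a,d)$ be the space of polynomials $F(x,c)$ on $\F\times V$ of degree at most $a$ in $x$ and at most $d$ in $c=(c_0,c_1,c_2)$. Its dimension is $(a+1)\binom{d+3}3$. We say that $F$ {\em kills} a point $e$ if $F(x_e,\cdot)$ vanishes on the pencil of $e$. This amounts to $d+1$ linear conditions. For a line $f$ put
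$$
F_f(x,u)=F\bigl(x,\,f+u(Z-x)^2\bigr),
$$
and let $\nu_f(F)$ be the exponent of the largest power of $u$ dividing $F_f$, possibly infinite. The polynomial $F_f$ has degree at most $d$ in $u$, and the coefficient of $u^l$ has degree at most $a+2l$ in $x$. Counting roots gives two rules for $F\in\cP(a,d)$.
\begin{itemize}
\item[(i)] If $F$ kills more than $a+2j$ points of $f$, then $\nu_f(F)\geq j$.
\item[(ii)] If $e$ lies on $t$ lines $f$ with $\nu_f(F)\geq j$, and $tj>d$, then $F$ kills $e$.
\end{itemize}
From now on $N=2000$.

\begin{lemma}\label{l:zero}
Let $j\geq1$, $k\geq2$ and $d\geq0$ be integers with $d<p$ and $d<j\lfloor k/2\rfloor$, and let $a=Nj$. A nonzero $F\in\cP(a,d)$ kills at most $20an/k$ of the $k$-rich points of a set of $n$ lines.
\end{lemma}

\begin{proof}
Suppose it kills more, and consider only the killed $k$-rich points. Repeatedly delete a line with at most $10a$ remaining points, or a point with at most $\lfloor k/2\rfloor$ remaining lines. Deleting lines destroys at most $10an$ incidences, and a point must lose at least $k/2$ of them before it is deleted. So a nonempty configuration survives. In it, every line has more than $10a$ points and every point has more than $\lfloor k/2\rfloor$ lines. We work with this configuration only.

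Decrease $d$ to the least value for which some nonzero $F\in\cP(a,d)$ kills all its points. By (i), $\nu_f(F)\geq a$ for every line $f$. We will find a polynomial in $\cP(a,\lfloor d/2\rfloor)$ that also kills all the points.

Substitute $c_1=z-2c_2x$ and $c_0=y-zx+c_2x^2$. This is an invertible polynomial change of variables, and gives
$$
F=\sum_i c_2^i\,F_i(x,y,z),\qquad \deg F_i\leq a+2d.
$$
We have $\nu_f(F)=\infty$ exactly when all the $F_i$ vanish on $f$. If $d<a$, this holds for every line. Apply Lemma \ref{l:surf} to a nonzero $F_i$, which then has degree at most $3a$. A line with the least value of $\omega$ gives a contradiction. Hence $d\geq a$.

Let $G(x,y,z)$ be the greatest common divisor of the $F_i$. We claim that $\deg G\leq3a$. Written in the variables $(x,c)$, the polynomial $G$ divides $F$, so it has degree at most $a$ in $x$. Let $b$ be its degree in $c$, which is also its degree in $(y,z)$, and let $G_b$ be its part of degree $b$ in these variables. Evaluating $G_b$ at $f=(Z-v)^2$ gives the nonzero polynomial $(x-v)^bG_b(x,x-v,2)$. Its degree in $x$ is at most $a$, so $b\leq a$. Thus $\deg G\leq a+2b\leq3a$.

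Split the lines into three classes: $L_0$, on which $G$ vanishes; $L_1$, on which $\nu_f(F)$ is finite; and the rest, $L_2$. We bound the number of linear conditions that the requirement $\nu_f\geq j$ on $L_1\cup L_2$ imposes on $\cP'=\cP(a,\lfloor d/2\rfloor)$.

The lines of $L_2$ are common zeros of the polynomials $F_i/G$, which have no common factor. B\'ezout's theorem, applied to two generic linear combinations, gives $|L_2|\leq9d^2$. Each line imposes at most $2aj$ conditions. As $j\leq d/N$ and $\dim\cP'\geq ad^3/48$, the class $L_2$ imposes at most $(864/N)\dim\cP'$ conditions.

For $L_1$ we use the operator $D=\partial_{c_2}-2x\partial_{c_1}+x^2\partial_{c_0}$, which satisfies $(DH)_f=\partial_uH_f$. For $f\in L_1$ we have $a\leq\nu_f(F)\leq d<p$, and therefore
$$
\nu_f(D^{lj}F)=\nu_f(F)-lj,\qquad 0\leq l<N.
$$
Let $\mathcal Q$ be a complement in $\cP'$ to the subspace where $\nu_f\geq j$ for all $f\in L_1$. The linear map
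$$
\mathcal Q^N\to\cP(4a,2d),\qquad (H_0,\dots,H_{N-1})\mapsto\sum_l H_l\,D^{lj}F
$$
is injective. Indeed, let $l$ be the largest index with $H_l\neq0$, and choose $f\in L_1$ with $\nu_f(H_l)<j$. Then the $l$th term has smaller order $\nu_f$ than all the other terms. It follows that $N\dim\mathcal Q\leq\dim\cP(4a,2d)\leq256\dim\cP'$.

Since $864+256<N$, there is a nonzero $F'\in\cP'$ with $\nu_f(F')\geq j$ on $L_1\cup L_2$. This extends to $L_0$ by induction on $\omega(f)$, where $\omega$ is the function of Lemma \ref{l:surf} for $G$. A line $f\in L_0$ has more than $10a-6a$ points at which all other lines have smaller $\omega$. By induction and (ii), $F'$ kills these points, and by (i), $\nu_f(F')\geq j$. A last application of (ii) shows that $F'$ kills every point, contrary to the minimality of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We may assume $n\leq p^2/250$. Indeed, the theorem is trivial for $n<1000$. For larger $n$, divide the lines into $1000$ nearly equal parts, and note that a $k$-rich point is $\max(2,\lceil k/1000\rceil)$-rich for the union of some two of them.

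Suppose that there are $m>C(n^{3/2}k^{-5/2}+n/k)$ points that are $k$-rich, where $C$ is a large constant. Put
$$
j=\left\lfloor\frac{mk}{40Nn}\right\rfloor\geq1,\qquad a=Nj,\qquad d=\left\lfloor\sqrt{6m/a}\right\rfloor.
$$
Then $\dim\cP(a,d)>m(d+1)$, so some nonzero $F\in\cP(a,d)$ kills all $m$ points. We have $d\leq\sqrt{480n/k}<p$. Also $j\lfloor k/2\rfloor\gg mk^2/n>C\sqrt{n/k}$, so $j\lfloor k/2\rfloor>d$ if $C$ is large. Lemma \ref{l:zero} now gives $m\leq20an/k\leq m/2$, which is absurd.
\end{proof}

We turn to the arithmetic part, and assume until further notice that $p>0$. The ring $W$ satisfies $p^2W=0$ and $W/pW=\F$, and division by $p$ identifies $pW$ with $\F$. It has an automorphism $\sigma$ that reduces to the $p$th power map.

In our model the Pl\"ucker vector of $f$ is, up to a fixed linear change, $(1,f,\disc f)$. The Klein form is then a multiple of $(\lambda,f,\mu)\mapsto\disc f-\lambda\mu$. Changes of orthogonal basis lift to $W$, and a lifted vector can be scaled to have first coordinate $1$. So if $(P,L)$ lifts modulo $p^2$, the lines $f\in L$ have lifts $\tilde f\in W[Z]$ of degree at most two, with $\disc(\tilde f-\tilde g)=0$ whenever $f$ and $g$ meet at a point $e\in P$. For $f\neq g$ the leading coefficient of $\tilde f-\tilde g$ is then a unit. Completing the square gives
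\begin{equation}\label{e:lift}
\tilde f-\tilde g=\tilde\Delta\,(Z-\tilde x)^2,\qquad \tilde x\equiv x_e \pmod p.
\end{equation}

Define the {\em Fermat quotient} of a lifted line by
$$
w_f(x,y)=\frac{y^p-\tilde f^\sigma(x^p)-(y-\tilde f(x))^p}{p}\ \in\F[x,y].
$$
For a point $e$ and any line $f$ through it, define the ideal
$$
J_e=(\xi^p)+(\eta,\xi^2)^p\subset\F[x,y],\qquad\text{where } \xi=x-x_e,\quad \eta=y-f(x).
$$
It does not depend on $f$, since changing $f$ changes $\eta$ by a multiple of $\xi^2$. The proof of the next lemma is a calculation, which we postpone to the end of the paper.

\begin{lemma}\label{l:w}
The polynomial $w_f(x,f(x)+\eta)$ has degree at most $2p$ in $x$, and
$$
\partial_yw_f=y^{p-1}-(y-f(x))^{p-1}.
$$
If $f$ and $g$ pass through $e$ and satisfy \eqref{e:lift}, then $w_f\equiv w_g \pmod{J_e}$.
\end{lemma}

Let $\mathcal R(a,d)$ be the space of polynomials $\Phi(x,y,w,c)$ over $\F$ with
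$$
\deg_x\Phi<pa,\qquad\deg_y\Phi<p,\qquad\deg_w\Phi\leq a,\qquad\deg_c\Phi\leq d.
$$
Its dimension exceeds $p^2a^2d^3/6$. Let $f^{(p)}$ be the polynomial obtained from $f$ by raising its coefficients to the $p$th power. For a lifted line $f$ put
$$
\Phi_f=\Phi\bigl(x,\ y,\ w_f(x,y),\ f^{(p)}+u(Z-x^p)^2\bigr).
$$
We regard $\Phi_f$ as a polynomial in $(x,y,u)$, or in $(x,\eta,u)$ with $\eta=y-f(x)$. The coefficient of $\eta^iu^l$ has degree less than $p(3a+2+2l)$ in $x$. In particular,
\begin{equation}\label{e:deg}
\text{for $l<2a$, the coefficient of $\eta^iu^l$ in $\Phi_f$ has degree less than $7pa$.}
\end{equation}

The next lemma expresses the independence of $w$ from the other coordinates. It says that $w$ can be eliminated at the cost of few lines.

\begin{lemma}\label{l:elim}
Let $a,d\geq1$ and suppose that $M=(a+1)(d+1)(a+d)\leq p/4$. Put $h=(p+1)/2$. Let $\Phi\in\mathcal R(a,d)$ be nonzero, and let $L'$ be a set of lifted lines, distinct modulo $p$, such that $\Phi_f\in(\eta^h,u^{2a})$ for all $f\in L'$. Then there is a nonzero $F\in\cP(a,d)$ such that $\nu_f(F)\geq a$ for all but at most $4M(a+d+1)/a$ lines $f\in L'$.
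\end{lemma}

\begin{proof}
We work over $K=\F(x)$. Replace $c$ by the linear coordinates
$$
Y=c_2x^{2p}+c_1x^p+c_0,\qquad S=2c_2x^p+c_1,\qquad T=c_2,
$$
and then substitute $Y=y^p$. This turns $\Phi$ into a polynomial $\widehat\Phi\in K[y,w,S,T]$ of degree less than $p(d+1)$ in $y$. It is nonzero, because $\deg_y\Phi<p$.

Let $\mathcal M$ be the $K[y]$-module of polynomials of degree at most $a$ in $w$, at most $d$ in $S$, and less than $a+d$ in $T$. It is free of rank $M$, and is preserved by the derivation
$$
\nabla=\partial_y+y^{p-1}\partial_w .
$$
Let $U$ be the $K(y)$-span of the elements $\nabla^i(T^l\widehat\Phi)$ with $0\leq l<a$ and $i\geq0$. The spans obtained by bounding $i$ increase strictly until they stabilise. So $U$ has a basis $\Psi_1,\dots,\Psi_\mu$ consisting of such elements with $i<M$. If $y$ has weight $1$ and $w$ has weight $p$, then $\nabla$ lowers weights. Hence each $\Psi_i$ has degree less than $p(a+d+1)$ in $y$.

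The module $U_0=U\cap\mathcal M$ is free of rank $\mu$ over $K[y]$. Fix a basis of it, and let $B$ be the square matrix whose columns express the $\Psi_i$ in this basis. Then $\det B$ is nonzero, and it divides every maximal minor of the matrix expressing the $\Psi_i$ in the monomial basis of $\mathcal M$. Therefore
\begin{equation}\label{e:det}
\deg_y\det B\leq Mp(a+d+1).
\end{equation}

For $f\in L'$, with leading coefficient $c_2(f)$, consider the $K$-algebra homomorphism $\lambda_f:K[y,w,S,T]\to K[\eta,u]$ given by
$$
y\mapsto f(x)+\eta,\quad w\mapsto w_f(x,f(x)+\eta),\quad S\mapsto f'(x)^p,\quad T\mapsto c_2(f)^p+u.
$$
Since $y^p\equiv f(x)^p \pmod{\eta^p}$, we have $\lambda_f(\widehat\Phi)\equiv\Phi_f\pmod{\eta^p}$. By Lemma \ref{l:w},
$$
\lambda_f(\nabla\Psi)\equiv\partial_\eta\lambda_f(\Psi)\pmod{\eta^{p-1}}
$$
for every $\Psi$. Thus $\lambda_f(\Psi_i)\in(\eta^{h-M},u^{2a})$ for all $i$, and $h-M\geq p/4$.

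Let $\rho_f$ be the dimension over $K$ of the image of $U_0$ in $K[\eta,u]/(\eta,u^{2a})$ under $\lambda_f$. The coefficients of $1,u,\dots,u^{2a-1}$ in $\lambda_f$ are $K[y]$-linear forms on $U_0$, and $\rho_f$ of them are independent modulo $\eta$. Complete these to a square matrix that is invertible at $\eta=0$. Its product with $B$ has $\rho_f$ rows divisible by $\eta^{h-M}$. So $(y-f(x))^{\rho_f(h-M)}$ divides $\det B$. The polynomials $y-f(x)$ are distinct primes of $K[y]$, and \eqref{e:det} yields
\begin{equation}\label{e:rho}
\sum_{f\in L'}\rho_f\leq4M(a+d+1).
\end{equation}

Now $\nabla^p$ is a derivation that annihilates $y$, $S$ and $T$ and sends $w$ to $(p-1)!=-1$. Hence $\nabla^p=-\partial_w$, and $U_0$ is stable under $\partial_w$. Let $\Phi^*(x,c)$ be obtained from $\Phi$ by taking the leading coefficient in $w$ and then the leading coefficient in $y$. Both degrees are less than $p$. The operator $\nabla$ acts as $\partial_y$ on polynomials free of $w$, and it annihilates $y^p$. So, differentiating first with $\partial_w$ and then with $\nabla$, we obtain $T^l\widehat{\Phi^*}\in U_0$ for all $l<a$.

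Modulo $\eta$ we have
$$
\lambda_f(\widehat{\Phi^*})\equiv\Phi^*\bigl(x,\,f^{(p)}+u(Z-x^p)^2\bigr).
$$
If the right-hand side is not divisible by $u^a$, its products with $(c_2(f)^p+u)^l$, $l<a$, are independent modulo $u^{2a}$, and so $\rho_f\geq a$. By \eqref{e:rho}, this happens for at most $4M(a+d+1)/a$ lines.

Finally write $\Phi^*=\sum_{i<p}x^iF_i(x^p,c)$ with $F_i\in\cP(a,d)$, and choose a nonzero $F_i$. Since $1,x,\dots,x^{p-1}$ are independent over $\F[x^p]$, we have $\nu_{f^{(p)}}(F_i)\geq a$ for all the remaining lines. Let $F$ be obtained from $F_i$ by taking $p$th roots of its coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We first bound the rich points when $p>0$. We may assume that all points of $P$ are $k$-rich. Let $\theta$ be a small positive absolute constant, to be fixed below. If $n<1/\theta$, the trivial bound $|P|\leq\binom n2/\binom k2$ suffices. Otherwise put
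$$
d=\lceil(200\theta n)^{1/3}\rceil,\quad t=\max(1,\lfloor\theta(k-1)\rfloor),\quad j=\lfloor d/t\rfloor+1,\quad a=Nj.
$$
Then $\theta k/4\leq t\leq\lfloor k/2\rfloor$, $tj>d$ and $a\leq2Nd$. Both quantities $M$ and $4M(a+d+1)/a$ of Lemma \ref{l:elim} are $O(d^3)=O(\theta n)$, with constants independent of $\theta$. We fix $\theta$ so that both are at most $n/200$. As $n\leq p$, this also gives $M\leq p/4$ and $d<p$.

{\em Sampling.} Select each line of $L$ independently with probability $\theta$. Call a point of $P$ {\em covered} if it lies on at least $t$ selected lines. Call a line {\em poor} if it contains fewer than $14a/\theta$ points of $P$.

Let $f$ be a line that is not poor. For each point $e\in P$ on $f$, consider the event that at least $t$ of the other lines through $e$ are selected. It has probability at least $\theta$. This is clear if $t=1$, and otherwise follows because a median of a binomial variable is at least the integer part of its mean. These events are independent, since they involve disjoint sets of lines. The expected number that occur is at least $14a$. By Chebyshev's inequality, $f$ has fewer than $7a$ covered points with probability at most $4/(14a)\leq1/7000$.

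By Markov's inequality we can therefore fix a selection of at most $4\theta n$ lines such that all but at most $n/1000$ of the lines that are not poor have at least $7a$ covered points. Let $L'$ be the set of lines with at least $7a$ covered points.

{\em Interpolation.} Require that $\Phi_g\in(\eta^p,u^j)$ for each selected line $g$. By \eqref{e:deg}, this amounts to at most
$$
4\theta n\cdot pj\cdot7pa\leq28\theta np^2a^2<p^2a^2d^3/6
$$
linear conditions. So there is a nonzero solution $\Phi\in\mathcal R(a,d)$.

{\em Propagation.} Let $e$ be a covered point of a line $f\in L$, and let $g=f+\Delta(Z-x_e)^2$ be a selected line through $e$. Modulo $J_e$ we have $x^p\equiv x_e^p$ and, by Lemma \ref{l:w}, $w_g\equiv w_f$. Also $g^{(p)}=f^{(p)}+\Delta^p(Z-x_e^p)^2$. Hence
$$
\Phi_g(x,y,u)\equiv\Phi_f(x,y,u+\Delta^p)\pmod{J_e}.
$$
The left-hand side is divisible by $u^j$ modulo $J_e$, because $(y-g(x))^p\in J_e$. View $\Phi_f$ as a polynomial of degree at most $d$ in $u$, with coefficients in the vector space $\F[x,y]/J_e$. It vanishes to order $j$ at $t$ distinct values $u=\Delta^p$. Since $tj>d$, it is zero.

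In the variables $\xi=x-x_e$ and $\eta=y-f(x)$ the ideal $J_e$ is monomial. For $i<h=(p+1)/2$, a monomial $\xi^b\eta^i$ belongs to it only if $b\geq p$. So for $i<h$ the coefficient of $\eta^iu^l$ in $\Phi_f$ is divisible by $(x-x_e)^p$. If $f\in L'$, this holds at $7a$ distinct values $x_e$, and \eqref{e:deg} shows that $\Phi_f\in(\eta^h,u^{2a})$.

Lemma \ref{l:elim} now applies. It gives a nonzero $F\in\cP(a,d)$ and a set $L^*\subset L$ with $|L^*|\leq n/100$, such that every line $f\in L\setminus L^*$ either is poor or has $\nu_f(F)\geq a\geq j$.

{\em Counting.} By Lemma \ref{l:zero}, $F$ kills at most $20an/k$ points of $P$. By (ii), any other point of $P$ lies on fewer than $t$ lines with $\nu_f(F)\geq j$. It therefore lies on at least $\lceil k/2\rceil+1$ lines that are poor or belong to $L^*$. Put $k^*=\max(2,\lceil k/4\rceil)$. Such a point is either $k^*$-rich for $L^*$ or lies on at least $k/4$ poor lines. There are at most $56an/(\theta k)$ points of the second kind. Since $a\ll1+n^{1/3}/k$, we conclude that
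$$
|P|\leq C\left(\frac{n^{4/3}}{k^2}+\frac nk\right)+|\{e\in P:\ e\text{ is $k^*$-rich for }L^*\}|
$$
with an absolute constant $C$. The pair $(P,L^*)$ also lifts. Replacing $(n,k)$ by $(|L^*|,k^*)$ multiplies $n^{4/3}/k^2+n/k$ by less than $1/2$. Induction on $n$ completes the bound for rich points.

{\em Characteristic zero.} Let $R\subset\F$ be the ring generated by $1/2$, the coordinates of the points and lines, and the inverses of the nonzero elements among the following: the differences of these coordinates, and the values $f(x_e)-y_e$ and $f'(x_e)-z_e$. By the Nullstellensatz, $R$ has a homomorphism to a ring $\mathcal O[1/b]$, where $\mathcal O$ is the ring of integers of a number field and $b$ is a positive integer. Choose an unramified prime $p\geq n$ not dividing $b$, and a prime ideal $\mathfrak p$ above it. Reduction modulo $\mathfrak p$ preserves distinctness, incidence and non-incidence. Reduction modulo $\mathfrak p^2$ provides a lift, as $\mathcal O/\mathfrak p^2$ is the ring of Witt vectors of length two over $\mathcal O/\mathfrak p$. So the case already proved applies.

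{\em Incidences.} Points on at most one line contribute at most $m$. There are $O(n^{2/3})$ points on more than $n^{1/3}$ lines, and they contribute $O(n)$ by Theorem \ref{t:Ru}. Order the other points by decreasing richness. In their range $n/k\leq n^{4/3}/k^2$, so the $i$th of them lies on $O(n^{2/3}i^{-1/2})$ lines. Summing over $i\leq m$ gives $O(m^{1/2}n^{2/3})$.
\end{proof}

For the corollaries, identify $(\F^3,\|\cdot\|)$ with $(V,\disc)$ by an isometry. The group $SL_2$ acts on $V$ by substitution in binary quadratic forms, and preserves $\disc$. After applying a generic element, we may assume that the elements of $A$ have distinct leading coefficients. Then the isotropic lines containing two or more points of $A$ are pencils. Write $k_e$ for the number of elements of $A$ in the pencil of $e$.

\begin{proof}[Proof of Corollary \ref{c:zero}]
The isometry lifts to $W$, and the vectors $(1,\tilde f,\disc\tilde f)$ provide the lift required by Theorem \ref{t:main}. The number of pairs in question is
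$$
n+\sum_ek_e(k_e-1)\ll n+\sum_{2\leq2^i\leq s}\bigl(n^{4/3}+2^in\bigr)\ll n^{4/3}\log s+ns.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:single}]
Theorem \ref{t:all} and dyadic summation give
\begin{equation}\label{e:energy}
\sum_{e:\,k_e\geq2}k_e^2\ll\sum_{2\leq2^i\leq\sqrt n}\bigl(2^{-i/2}n^{3/2}+2^in\bigr)\ll n^{3/2}.
\end{equation}
This settles the case $\rho=0$.

Now let $\rho=r^2\neq0$. We use the correspondence of \cite{Za,Ru} in our coordinates. To each $f\in A$ attach the red curve $(x,f(x),f'(x))$ and the black curve $(x,f(x),f'(x)+r)$. The map \eqref{e:map} turns them into lines of two regular complexes, with $\beta-2\gamma=0$ and $\beta-2\gamma=2r$ respectively. The red line of $f$ is coplanar with the black line of $g$ exactly when $\disc(f-g)=r^2$. In that case they meet in the affine space, at the root of $f-g$ where its derivative equals $r$. Two lines of one colour are coplanar exactly when $\disc(f-g)=0$.

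We check the hypotheses of Theorem \ref{t:bi}. Points that are pairwise at distance zero lie on one isotropic line. So a plane contains at most $n^{1/2}$ lines of each colour.

Suppose that a smooth quadric contains five red lines. Three of them, corresponding to $f_1,f_2,f_3$, lie in one ruling. That whole ruling then belongs to the red complex and has no black line. Suppose the other ruling had three black lines, corresponding to $g_1,g_2,g_3$. Then $\disc(f_i-g_l)=r^2$ for all $i,l$, so all differences $f_i-f_{i'}$ are orthogonal to all differences $g_l-g_{l'}$. Neither triple is collinear, since a line meeting a sphere in three points is isotropic, whereas lines in one ruling are skew. We would obtain two orthogonal planes in a nondegenerate three-dimensional space, which is impossible. Thus a smooth quadric contains at most $4n$ red--black pairs.

By Theorem \ref{t:bi}, $O(n^{3/2})$ points lie on exactly one line of each colour. At any other point with $k_1$ red and $k_2$ black lines, the number of red--black pairs is at most $\max(k_1,k_2)^2$, and it is zero unless this maximum is at least $2$. These points contribute $O(n^{3/2})$ by \eqref{e:energy}, applied to each colour.
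\end{proof}

\begin{proof}[Proof of Lemma \ref{l:w}]
If $x$ has weight $1$ and $y$ has weight $2$, every term in the numerator of $w_f$ has weight at most $2p$. This gives the degree bound. The derivative of the numerator in $y$ is $p\,(y^{p-1}-(y-\tilde f(x))^{p-1})$, which gives the formula for $\partial_yw_f$.

For the last statement put $\tilde\xi=x-\tilde x$, $\tilde\eta=y-\tilde f(x)$ and $q(x)=\tilde f(x)-\tilde g(x)=\tilde\Delta\tilde\xi^2$. Then $y-\tilde g(x)=\tilde\eta+q$, and
$$
p\,(w_f-w_g)=\bigl(q(x)^p-q^\sigma(x^p)\bigr)+\sum_{0<i<p}\binom pi\tilde\eta^{\,p-i}q^i .
$$
After division by $p$, the sum over $i$ lies in $(\eta,\xi^2)^p$. For the first term, write $x^p-\sigma(\tilde x)=\tilde\xi^p+pv$ and $\sigma(\tilde\Delta)=\tilde\Delta^p+pb$, with $v\in W[x]$ and $b\in W$. Since $p^2=0$ in $W$,
$$
q^\sigma(x^p)=(\tilde\Delta^p+pb)(\tilde\xi^p+pv)^2=q(x)^p+p\,\tilde\xi^p\bigl(b\tilde\xi^p+2\tilde\Delta^pv\bigr).
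$$
So after division by $p$ the first term is a multiple of $\xi^p$. Hence $w_f-w_g\in J_e$.
\end{proof}

\end{document}
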